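\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\snu}{\tilde\nu}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{BOUNDS ON RESONANT R PARITY BREAKING\\ IN HIGGS BOSON DECAYS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the R parity violating decays of the 125 GeV Higgs boson caused by
mixing with any number of sneutrinos, including the case of exact resonance.
We first show that the one-loop neutrino mass limits the mixing, then find the
optimal bound on the branching ratio at given mixing, and finally combine the
two. For neutrino masses of 0.06 eV and a typical gaugino spectrum, the
branching ratio can still reach 20\%. Barring cancellations in the neutrino
mass, it cannot dominate, and it exceeds 1\% only if a sneutrino lies within
about 0.1 GeV of the Higgs boson.
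\end{abstract}

\section{Introduction}

Bilinear breaking of R parity mixes sneutrinos with the neutral Higgs bosons
and opens the decay $h\to\chi^0\nu$. Refs.~\cite{Ros,Cam} found that this mode
can overtake $b\bar b$ when a sneutrino lies within a few GeV of $h$. They
considered one generation, allowed $m_{\nu_\tau}$ up to about 30 MeV, and
neglected the widths in the mixing. Their estimate of the rate grows as
$(m_h-m_{\snu})^{-2}$. The mixing was later studied as a source of new
resonances~\cite{BEM} and of signals of the 125 GeV boson~\cite{CBES}, in the
latter case for sneutrinos above 200 GeV and $m_{\nu_\tau}$ up to 18.2 MeV.
It also generates a neutrino mass at one loop~\cite{GH,DL,GR,DRR}, with
strong cancellations among the $h$, $H$ and $A$ diagrams. Mixing of the Higgs
boson at finite width has been treated for a tower of
graviscalars~\cite{GRW} and for one unstable singlet~\cite{SY}.

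To our knowledge, no bound is available that holds through the resonance for
an arbitrary sneutrino spectrum. We obtain one in three steps: an inequality
between the mixing and the loop-induced neutrino mass (Sect.~2), bounds on the
height, area and tails of the resonance (Sect.~3), and their application to
the 125 GeV boson (Sect.~4). The main result is the optimal bound on the
height, eqs.~(\ref{height}) and (\ref{F}), together with the
limit~(\ref{kmax}) on its argument.

\section{Limits on Higgs--Sneutrino Mixing from the One-Loop Neutrino Mass}

Consider the MSSM with the terms $\epsilon_i\hat L_i\hat H_2$, $i=1,\dots,n$,
and general bilinear soft terms. We use the basis in which the sneutrinos have
no VEVs and have a diagonal mass matrix $\tilde m^2={\rm diag}(m_i^2)$. The
phases can be chosen so that the neutral scalar potential is real~\cite{DRRS}.
For $\phi_a=(H_1^0,H_2^{0*},\snu_i)$ it reads
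\begin{equation}
V=\sum_{ab}Y_{ab}\phi_a^*\phi_b
+\frac{g_Z^2}{8}\Big(|\phi_1|^2-|\phi_2|^2+\sum_i|\snu_i|^2\Big)^2
+\lambda_t|\phi_2|^4 ,
\label{V}
\end{equation}
where $g_Z^2=g^2+g'^2$ and $\lambda_t\ge0$ is the leading top--stop
correction. Rotate $(\phi_1,\phi_2)$ by $\beta$, so that only the first field
has a VEV. The minimum conditions then give the CP-odd and CP-even mass
matrices
\begin{equation}
M_I^2=\begin{pmatrix}0&0&0\\0&m_A^2&b^T\\0&b&\tilde m^2\end{pmatrix},
\qquad
M_R^2=M_I^2+\begin{pmatrix}D&0\\0&0\end{pmatrix}.
\end{equation}
Here $b_i\cos\beta$ is, up to a sign, the soft $\tilde L_iH_2$ mass, and $D$
is the $2\times2$ matrix
\begin{equation}
D=M_Z^2\,uu^T+2\lambda_tv_2^2\,u'u'^T,\quad
u=\begin{pmatrix}\cos2\beta\\-\sin2\beta\end{pmatrix},\quad
u'=\begin{pmatrix}\sin\beta\\ \cos\beta\end{pmatrix}.
\label{D}
\end{equation}
Let $m_h^2<m_H^2$ be the eigenvalues of $D+{\rm diag}(0,m_A^2)$. The
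eigenvector of $h$ is $(s,c)$, with $s=\sin(\beta-\alpha)\neq0$ and
$c=\cos(\beta-\alpha)$. The off-diagonal squared masses between $h$ and the
CP-even sneutrinos are
\begin{equation}
\delta_i=c\,b_i .
\end{equation}
We make the following assumptions:

\noindent 1) The vacuum is a local minimum, so that $M_I^2\ge0$.

\noindent 2) $D\ge0$. This holds for eq.~(\ref{D}), and it is the only
property of $D$ used in the proof.

\noindent 3) $M_1,M_2>0$, $\mu$ is real, and
$M_1M_2/M_{\tilde\gamma}>M_Z^2\sin2\beta/|\mu|$, where
$M_{\tilde\gamma}=c_W^2M_1+s_W^2M_2$.

The zino couples through $-\frac{g_Z}{\sqrt2}\snu_i^*\nu_i\tilde Z+{\rm h.c.}$
Integrating over the squared Euclidean loop momentum $x$, one finds the
Grossman--Haber contribution to the neutrino mass matrix~\cite{GH}:
\begin{equation}
L_{ij}=\frac{g_Z^2}{64\pi^2}\int_0^\infty\! dx\,x\,w(x)
\Big[\frac1{x+M_I^2}-\frac1{x+M_R^2}\Big]_{\snu_i\snu_j},\quad
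w(x)=\sum_k\frac{Z_k^2\,m_{\chi_k}}{x+m_{\chi_k}^2}.
\label{L}
\end{equation}
The $m_{\chi_k}$ are signed neutralino masses and the $Z_k$ are their zino
components. At order $b^2$ this is eq.~(3.6) of~\cite{GR}, up to the overall
sign convention. Put $m_*={\rm Tr}\,L$. We show that $L\ge0$ and that, to all
orders in $b$,
\begin{equation}
\sum_i\delta_i^2\,\min\Big(1,\frac{m_h^4}{m_i^4}\Big)\le
\frac{64\pi^2}{g_Z^2}\,\frac{m_h^4\,m_*}{M_*},
\label{nubound}
\end{equation}
where the positive mass $M_*$ contains no R parity violating parameter:
\begin{equation}
M_*=\frac{s^2m_h^4}{D_{11}}\int_0^\infty dx\,
\frac{x^2\,w(x)\,(m_H^2-m_h^2)^2}{(x+m_h^2)^3(x+m_A^2)(x+m_H^2)} .
\label{Mstar}
\end{equation}

We first check that $w>0$. Let $\zeta=i\sqrt x$ and let $M_\chi$ be the
neutralino mass matrix. Then $w=\Re W$, with
$W=[(M_\chi+\zeta)^{-1}]_{\tilde Z\tilde Z}$. Eliminating the higgsinos gives
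\begin{equation}
\frac1W=\zeta+s_W^2M_1+c_W^2M_2
-\frac{s_W^2c_W^2(M_2-M_1)^2}{\zeta+M_{\tilde\gamma}}
-M_Z^2\,\frac{\mu\sin2\beta-\zeta}{x+\mu^2}.
\end{equation}
The real part of all terms but the last is smallest at $x=0$, where it equals
$M_1M_2/M_{\tilde\gamma}$. The real part of the last term is at least
$-M_Z^2\sin2\beta/|\mu|$. By 3), $\Re(1/W)>0$, and hence $w>0$.

Next we eliminate the Higgs fields. The sneutrino blocks of the two
propagators in eq.~(\ref{L}) are $(x+\tilde m^2-g_{I,R}\,bb^T)^{-1}$, with
\begin{equation}
g_I=\frac1{x+m_A^2},\qquad g_R=\frac{x+D_{11}}{(x+m_h^2)(x+m_H^2)} .
\end{equation}
Set $p=(x+\tilde m^2)^{-1}b$ and $\sigma=b^Tp$. Inverting the rank-one
perturbations, we find that the bracket in eq.~(\ref{L}) equals
\begin{equation}
\frac{pp^T\,(g_I-g_R)}{(1-g_I\sigma)(1-g_R\sigma)},\qquad
g_I-g_R=\frac{xD_{22}+\det D}{(x+m_A^2)(x+m_h^2)(x+m_H^2)} .
\label{exact}
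\end{equation}
(For $\lambda_t=0$ the second identity is equivalent to eq.~(A3)
of~\cite{GR}.) By 1) and 2), the matrices $x+M_{I,R}^2$ are positive definite,
so $0<1-g_{I,R}\,\sigma\le1$. Also $g_I\ge g_R$ by 2). Thus $L\ge0$, and
omitting the factors $1-g_{I,R}\,\sigma$ can only lower ${\rm Tr}\,L$.

If $c=0$ there is nothing left to prove. Otherwise define
$\varepsilon=\det D/D_{12}^2\ge0$ and use $D_{12}^2=s^2c^2(m_H^2-m_h^2)^2$ to
write
\begin{equation}
xD_{22}+\det D=s^2c^2(m_H^2-m_h^2)^2
\Big[(1+\varepsilon)\frac{x}{D_{11}}+\varepsilon\Big].
\label{eps}
\end{equation}
The factor $c^2$ turns $b_i^2$ into $\delta_i^2$. Dropping $\varepsilon$ and
using $(x+m_h^2)/(x+m_i^2)\ge\min(1,m_h^2/m_i^2)$ gives eq.~(\ref{nubound}).
It is saturated for $\varepsilon=0$, $m_i=m_h$ and $b\to0$.\footnote{Further
stop corrections can make $\varepsilon$ negative. By eq.~(\ref{eps}), a small
negative $\varepsilon$ multiplies $M_*$ by $1+O(\varepsilon)$, but
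$\varepsilon$ of order $-1$ can spoil the bound.}

Since $m_A\le m_H$, we also have a lower bound in closed form:
\begin{align}
M_*&\ge\frac{s^2m_h^2}{D_{11}}\sum_kZ_k^2\,m_{\chi_k}\,
I\Big(\frac{m_{\chi_k}^2}{m_h^2},\frac{m_H^2}{m_h^2}\Big),\label{closed}\\
I(r,r')&=\int_0^\infty\frac{(r'-1)^2\,t^2\,dt}{(t+1)^3(t+r)(t+r')^2}
=(r'-1)^2\,\ell[1,1,1,r,r',r'].\nonumber
\end{align}
The last symbol is the divided difference of $\ell(t)=t^2\ln t$. In the
decoupling limit $s^2m_h^2/D_{11}\to1$. The cancellation among $h$, $H$ and
$A$ therefore does not weaken the limit on $\delta_i$, either at large $m_A$
or at large $\tan\beta$.

If $\epsilon_i=0$ in our basis and Yukawa-suppressed loops are neglected, $L$
is the whole one-loop mass matrix and $m_*=\sum m_\nu$. In general there are
also terms containing $\epsilon_i$~\cite{DL,GR}. Taking $m_*\le\sum m_\nu$ is
then the usual assumption that different contributions do not cancel. We keep
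$m_*$ as a free parameter, so that any chosen degree of cancellation can be
accommodated.

\section{Height, Area and Tails of the Resonance for Any Number of Sneutrinos}

Near degeneracy the peaks overlap, and the rates must be computed from the
matrix propagator, as in~\cite{GRW,SY}. We use the narrow resonance
approximation: production amplitudes and partial widths are evaluated at
$m_h$, and $z=q^2-m_h^2$ is integrated over the real line. Only $h$ is
produced directly. It decays to SM channels with width $\Gamma_h$, and the
sneutrinos decay to other channels with widths $\Gamma_i>0$. Put
$\gamma=m_h\Gamma_h$, $\gamma_i=m_h\Gamma_i$, $\Delta_i=m_i^2-m_h^2$ and
\begin{equation}
{\cal H}=\begin{pmatrix}-i\gamma&(\delta_j)\\
(\delta_i)&{\rm diag}(\Delta_i-i\gamma_i)\end{pmatrix},\qquad
\delta^2=\sum_i\delta_i^2,\qquad \kappa=\frac{\delta}{m_h\Gamma_h}.
\end{equation}
If $e_0$ is the unit vector along $h$, the amplitudes
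$(z-{\cal H})^{-1}e_0=(G,\psi_i)$ are
\begin{equation}
G=\frac1{z+i\gamma-\Sigma},\quad
\psi_i=\frac{\delta_iG}{z-\Delta_i+i\gamma_i},\quad
\Sigma(z)=\sum_i\frac{\delta_i^2}{z-\Delta_i+i\gamma_i}.
\end{equation}
The exotic rate, divided by the Higgs production rate without mixing, is
\begin{equation}
B=\frac1\pi\int dz\sum_i\gamma_i|\psi_i|^2
=\frac1\pi\int dz\,(-\Im\Sigma)\,|G|^2 .
\label{B}
\end{equation}
Let $\hat\gamma={\rm diag}(\gamma,\gamma_i)$. For any vector $d$,
$\frac{d}{dt}|e^{-i{\cal H}t}d|^2=-2|\hat\gamma^{1/2}e^{-i{\cal H}t}d|^2$.
Integrating over $t>0$ and applying Plancherel's theorem gives
\begin{equation}
\frac1\pi\int dz\,\big|\hat\gamma^{1/2}(z-{\cal H})^{-1}d\big|^2=|d|^2 .
\label{unit}
\end{equation}
For $d=e_0$ this shows that the SM signal strengths equal
$\frac\gamma\pi\int|G|^2dz=1-B$. Thus $B$ is the effective branching ratio.

For one sneutrino the integral is elementary. It is the efficiency of energy
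transfer between two damped emitters (see e.g.~\cite{CJ}):
\begin{equation}
B=\frac{\delta^2\gamma_1(\gamma+\gamma_1)}
{\gamma\gamma_1[\Delta_1^2+(\gamma+\gamma_1)^2]+\delta^2(\gamma+\gamma_1)^2}.
\label{one}
\end{equation}
Its maximum is $F_1=\kappa^2/(1+\kappa)^2$, at $\Delta_1=0$ and
$\gamma_1=\delta$. This is not a bound once several states mix. For any $n$
and any masses and widths, we prove the following.

\noindent 1) The height of the resonance obeys
\begin{equation}
B\le F(\kappa),
\label{height}
\end{equation}
where $F$ is given parametrically, for $0<\varphi<\pi$, by
\begin{equation}
F=\frac{\sin^3\varphi}{3f},\qquad
\kappa^2=\frac13+\frac{\pi^2(F-\cos^2\varphi)}{3f^2},\qquad
f=\sin\varphi-\varphi\cos\varphi .
\label{F}
\end{equation}
No smaller function of $\kappa$ is valid for all $n$.

\noindent 2) If all sneutrino masses are shifted by a common amount $m$, the
area under the resonance curve obeys
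\begin{equation}
\int B\,dm\le\frac\pi2\,\kappa^2\,\Gamma_h .
\label{area}
\end{equation}

\noindent 3) If $|\Delta_i|\ge2m_h\Delta m$ and $\Gamma_i\le\Gamma_{\snu}$ for
all $i$, then
\begin{equation}
B\le\frac{\kappa^2\,\Gamma_h\big(\sqrt{\Gamma_h}+\sqrt{\Gamma_{\snu}}\big)^2}
{4\,(\Delta m)^2}.
\label{tail}
\end{equation}

We begin with the properties of eq.~(\ref{F}). Since $f(0)=0$ and
$f'=\varphi\sin\varphi$, $f$ is positive and increases to $\pi$.
Differentiation gives
\begin{equation}
\frac{dF}{d\varphi}=-\frac{\sin^2\varphi}{3f^2}\,Q,\qquad
\frac{dF}{d\varphi}=\frac{f^2}{\pi^2}\,\frac{d\kappa^2}{d\varphi},
\end{equation}
with $Q=\varphi(1+2\cos^2\varphi)-3\sin\varphi\cos\varphi$. Here $Q>0$,
because $Q(0)=0$ and $Q'=4f\sin\varphi$. As $\varphi$ runs from $0$ to $\pi$,
$F$ therefore falls from 1 to 0 and $\kappa$ falls from $\infty$ to 0. So $F$
is an increasing, concave function of $\kappa^2$, with $F\le\kappa^2$. Some
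values are listed in Table~\ref{tab}.

\begin{table}[htbp]
\centering
\begin{tabular}{c|cccccc}
$\varphi$&$5\pi/6$&$3\pi/4$&$2\pi/3$&$\pi/2$&$5\pi/12$&$\pi/3$\\ \hline
$\kappa$&0.133&0.265&0.459&1.196&1.944&3.33\\
$F$&0.0151&0.0497&0.113&1/3&0.479&0.632\\
$F_1$&0.0137&0.0439&0.0989&0.297&0.436&0.591
\end{tabular}
\caption{The bound $F$ and the one-sneutrino maximum $F_1$. The maximum for
three sneutrinos of arbitrary masses and widths lies between them.}
\label{tab}
\end{table}

To prove 1) we borrow from the theory of impedance matching~\cite{BF} the idea
of working with a reflection coefficient,
\begin{equation}
S(z)=1-2i\gamma G=\frac{z-i\gamma-\Sigma}{z+i\gamma-\Sigma}.
\end{equation}
In the closed upper half-plane $\Im\Sigma\le0$, so $S$ is analytic there and
$|S|\le1$. From eq.~(\ref{B}) and $\Sigma=\delta^2/z+O(z^{-2})$,
\begin{equation}
B=\int\frac{dz}{4\pi\gamma}\,(1-|S|^2),\qquad
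\ln S=-\frac{2i\gamma}{z}-\frac{2i\gamma^3(\kappa^2-\frac13)}{z^3}+O(z^{-4}).
\label{S}
\end{equation}

We compare $S$ with an explicit function $S_0$. Fix $\varphi\ne\pi/2$, and
denote the corresponding values in eq.~(\ref{F}) by $F_0$ and $\kappa_0$. Put
\begin{equation}
R=\frac{\pi\gamma}{f},\quad T=R\sin\varphi,\quad a=R\cos\varphi,\quad
k(z)=\frac{z^2+a^2}{R^2}.
\end{equation}
Then $0<k\le1$ on $[-T,T]$, and $k>1$ on the rest of the real axis. Define
\begin{equation}
S_0(z)=C(z)\exp\Big[\frac{i}{2\pi}\int_{-T}^T\frac{\ln k(t)}{z-t}\,dt\Big],
\qquad
C(z)=\begin{cases}1,&a>0,\\[2pt]
\dfrac{z-i|a|}{z+i|a|},&a<0.\end{cases}
\end{equation}
For $\Im z>0$ this function is analytic and $|S_0|<1$. It is continuous up to
the real axis, since $\ln k$ is smooth and vanishes at $\pm T$. On the axis,
$|S_0|^2=\min(k,1)$. Its only possible zero, $i|a|$, is also a zero of $k$, so
$k/S_0$ is analytic in the upper half-plane.

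With $\varphi'=\arctan(T/|a|)$, integration by parts gives
\begin{align}
-\int_{-T}^T\ln k\,dt&=4\,(T-|a|\varphi'),\nonumber\\
-\int_{-T}^Tt^2\ln k\,dt&=\tfrac43\big(\tfrac13T^3-a^2T+|a|^3\varphi'\big).
\end{align}
For $a>0$ we have $\varphi'=\varphi$. For $a<0$ we have
$\varphi'=\pi-\varphi$ and $\ln C=-2i|a|/z+2i|a|^3/(3z^3)+O(z^{-5})$. In both
cases
\begin{equation}
\ln S_0=-\frac{2i}{\pi}\Big[\frac{T-a\varphi}{z}
+\frac{\frac13T^3-a^2T+a^3\varphi}{3z^3}\Big]+O(z^{-5}).
\end{equation}
The two numerators equal $Rf=\pi\gamma$ and $R^3f\,(F_0-\cos^2\varphi)$. Hence
$S_0$ has the expansion~(\ref{S}) with $\kappa_0$ in place of $\kappa$.
Moreover,
\begin{equation}
\int\frac{dz}{4\pi\gamma}\,(1-|S_0|^2)=\frac{T^3}{3\pi\gamma R^2}=F_0 .
\label{F0}
\end{equation}

The key step is the following inequality, valid on the whole real axis:
\begin{equation}
|S_0|^2-|S|^2\le-2\Re\Big[\frac{k}{S_0}\,(S-S_0)\Big].
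\label{key}
\end{equation}
To see it, note that the left side equals
$-2\Re[\bar S_0(S-S_0)]-|S-S_0|^2$. For $|z|\le T$ we have $k/S_0=\bar S_0$,
which proves the claim. For $|z|>T$ we have $k/S_0=k\bar S_0$ with $k>1$, and
$-\Re[\bar S_0(S-S_0)]=1-\Re(\bar S_0S)\ge0$, which proves it there too.

The function $k(S-S_0)/S_0$ is analytic in the upper half-plane. At infinity
it equals $-2i\gamma^3(\kappa^2-\kappa_0^2)/(R^2z)+O(z^{-2})$. Closing the
contour with a large semicircle shows that its principal value integral over
the real axis is $-2\pi\gamma^3(\kappa^2-\kappa_0^2)/R^2$. Integrating
eq.~(\ref{key}), we obtain
\begin{equation}
B\le F_0+\frac{f^2}{\pi^2}\,(\kappa^2-\kappa_0^2).
\label{tangent}
\end{equation}
By continuity this also holds at $\varphi=\pi/2$. The choice $\kappa_0=\kappa$
gives eq.~(\ref{height}).

To show that the bound is optimal, define $\Sigma_0$ by
$z-\Sigma_0=i\gamma(1+S_0)/(1-S_0)$. This function has positive imaginary part
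for $\Im z>0$, is real for large real $z$, and equals
$z-\kappa_0^2\gamma^2/z+O(z^{-2})$ at infinity. By the Nevanlinna
representation, $\Sigma_0=\int d\rho(t)/(z-t)$ for a positive measure $\rho$
of bounded support and total weight $\kappa_0^2\gamma^2$. Approximate $\rho$
by point masses $\delta_i^2$ at $\Delta_i$, with the same total weight, and
give all states the same $\gamma_i=\eta$. As $n\to\infty$ and then $\eta\to0$,
$S\to S_0$ almost everywhere on the real axis. Fatou's lemma,
eq.~(\ref{F0}) and the upper bound then give $B\to F_0$. The value
$\varphi=\pi/2$ follows by continuity of $F$.

For $\kappa\to\infty$, eq.~(\ref{F}) gives $1-F\simeq6\pi/(5\sqrt5\,\kappa)$.
This limit reproduces the time--energy inequality of Gislason, Sabelli and
Wood~\cite{GSW}, whose extremal spectrum is also a truncated parabola.
Eq.~(\ref{height}) extends it to a state with a decay width of its own.

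To prove 2), replace $\Sigma(z)$ by $\Sigma(z-y)$, with $y=2m_hm$, and put
$\varrho=-\Im\Sigma$. At fixed $z-y$, the $y$ integral in eq.~(\ref{B}) is a
Lorentzian. Therefore
\begin{equation}
\int B\,dy=\int dz\,\frac{\varrho}{\gamma+\varrho}
\le\frac1\gamma\int\varrho\,dz=\frac{\pi\delta^2}{\gamma},
\end{equation}
which is eq.~(\ref{area}). Equality is approached when all
$\gamma_i\gg\delta^2/\gamma$.

To prove 3), write ${\cal H}e_0=-i\gamma e_0+d$ with $d=(0,\delta_i)$, and let
$\xi_i$ be the sneutrino components of $(z-{\cal H})^{-1}d$. Since ${\cal H}$
commutes with its resolvent,
\begin{equation}
[\Delta_i+i(\gamma-\gamma_i)]\,\psi_i=\xi_i-\delta_iG .
\end{equation}
Use the norm $\|\psi\|^2=\frac1\pi\int dz\sum_i\gamma_i|\psi_i|^2$, so that
$\|\psi\|^2=B$. Eq.~(\ref{unit}) gives $\|\xi\|\le\delta$ and
$\|(\delta_iG)\|\le\delta\sqrt{\Gamma_{\snu}/\Gamma_h}$. The triangle
inequality now yields
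$2m_h\Delta m\sqrt B\le\delta\,(1+\sqrt{\Gamma_{\snu}/\Gamma_h})$, which is
eq.~(\ref{tail}). Comparison with eq.~(\ref{one}) at large $\Delta_1$ shows
that it cannot be improved by more than a factor of 2.

Supersymmetry was not used in this section. The three bounds apply equally to
singlets that mix with $h$ and decay to majorons, provided that they are
produced only through the mixing.

\section{R Parity Violating Decays of the 125 GeV Boson with Sub-eV Neutrinos}

We now combine the two results, for a SM-like $h$ with $m_h=125$ GeV and
$\Gamma_h=4.1$ MeV, and with $g_Z^2=0.549$, $s_W^2=0.231$. Two small effects
are neglected:

\noindent 1) The direct $h\chi^0\nu$ vertex from neutrino--neutralino mixing.
It is suppressed by $(m_\nu/M_Z)^{1/2}\sim10^{-6}$.

\noindent 2) The coupling of the sneutrinos to $b\bar b$ through their $H$
component. In units of the $hb\bar b$ coupling it is
$\delta\tan\beta/|D_{12}|\simeq2\times10^{-5}\,\kappa\tan^2\beta$, which is
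small for $\tan\beta\lesssim20$.

\noindent Exchange of $H$ also shifts the sneutrino mass matrix slightly. We
absorb this in the $\Delta_i$ by a rotation, which changes neither $\delta^2$
nor the flavour-universal widths.

For the sneutrinos close to $m_h$, eq.~(\ref{nubound}) gives, up to relative
corrections of order $|m_i-m_h|/m_h$,
\begin{equation}
\kappa^2\le\kappa_{\max}^2\equiv
\frac{64\pi^2m_h^2\,m_*}{g_Z^2\,\Gamma_h^2\,M_*}
\simeq\frac{64\ {\rm GeV}}{M_*}\;\frac{m_*}{0.06\ {\rm eV}} .
\label{kmax}
\end{equation}
The mixing allowed by present neutrino masses is thus comparable to
$m_h\Gamma_h$, where an expansion in the mixing fails. Eqs.~(\ref{height}),
(\ref{area}) and (\ref{tail}) all hold with $\kappa=\kappa_{\max}$. In
particular, $B\le F(\kappa_{\max})$ whatever the number, masses and widths of
the resonant sneutrinos. By Table~\ref{tab}, $B\ge1/2$ requires
$\kappa>1.944$. Hence for $m_*\le0.06$ eV the R parity violating channels
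cannot dominate if $M_*\ge17$ GeV.

As an illustration take $M_1=100$ GeV, $M_2=500$ GeV and $m_H=1$ TeV, with
heavy higgsinos and $s^2m_h^2/D_{11}\simeq1$. The $Z_k^2$ are then $s_W^2$ and
$c_W^2$. With $I(0.64,64)=0.291$ and $I(16,64)=0.0673$, eq.~(\ref{closed})
gives $M_*\ge32.6$ GeV.\footnote{The wino alone contributes 26 GeV, or 18 GeV
if $M_2=1$ TeV. These values increase with $m_H$.} For $m_*=0.06$ eV this
means $\kappa^2\le1.97$. The sneutrino width is
\begin{equation}
\Gamma_{\snu}=\frac{g_Z^2s_W^2\,m_h}{32\pi}
\Big(1-\frac{M_1^2}{m_h^2}\Big)^2=20.4\ {\rm MeV}.
\end{equation}
Eq.~(\ref{tangent}) at $\varphi=\pi/2$ and eqs.~(\ref{area}), (\ref{tail})
then give
\begin{equation}
B<0.39,\qquad \int B\,dm<13\ {\rm MeV},\qquad
B\le\Big(\frac{9.3\ {\rm MeV}}{\Delta m}\Big)^2 .
\end{equation}
A branching ratio of 1\% requires a sneutrino within about 0.1 GeV of $h$. At
a distance of 3 GeV, typical of the region where the decay could dominate
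in~\cite{Ros,Cam}, $B$ is at most about $10^{-5}$.

Far from resonance the sneutrino components of $h$ are
$a_i=\delta_i/(m_h^2-m_i^2)$, and
${\rm Br}(h\to\chi^0\nu)=\sum_ia_i^2\,\Gamma_{\snu}/\Gamma_h$. For
$m_i\ge200$ GeV, eq.~(\ref{nubound}) gives
$\sum_ia_i^2\le2.7\,\kappa_{\max}^2\Gamma_h^2/m_h^2$. In our example the
branching ratio due to scalar mixing is then below $3\times10^{-8}$. This
bound is linear in $m_*$, so it does not conflict with the large rates
of~\cite{CBES}, where MeV neutrinos were allowed.

Finally, the resonance itself does survive. Take the same spectrum with one
resonant sneutrino, $\epsilon_i=0$ and $\tan^2\beta\gg1$. Eq.~(\ref{D}) gives
\begin{equation}
\varepsilon\simeq\frac{M_Z^2(m_h^2-M_Z^2)}{(m_h^2+M_Z^2)^2}=0.106 .
\end{equation}
By eq.~(\ref{eps}), $m_*$ exceeds its lower bound by the relative amount
$\varepsilon\,(1+\langle m_h^2/x\rangle)$, where the average is weighted with
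the integrand of eq.~(\ref{Mstar}). Higher orders in $b$ and the $H$--$A$
splitting are negligible here. The inequality
$\int_0^\infty t\,dt/[(t+1)^3(t+r)]\le\frac12\min(1,1/r)$ gives
$\langle m_h^2/x\rangle<0.8$, so the excess is below 20\%. The value
$\kappa^2=1.6$ therefore keeps $m_*$ below 0.06 eV, with no cancellation
against other contributions. For this value eq.~(\ref{one}) gives $B=0.20$ at
$\Delta_1=0$.

We have not imposed slepton and neutralino searches or a fit to neutrino
mixing angles, which can only reduce the allowed region. Neutrino masses
alone, however, still permit a 20\% deficit in all SM Higgs signals,
accompanied by $\chi^0\nu$ events. If the neutralino leaves the detector, this
exceeds the ATLAS limit of 10.7\% on invisible decays~\cite{ATLAS}. At the
centre of the resonance, Higgs data then constrain the mixing more strongly
than neutrino masses do.

\end{document}
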